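\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\begin{document}
\title{Bernoulli Decomposition and Sharp Large Deviations for the Random Partitioning of an Integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arcs of length $k$ are attached to $n$ sites chosen at random on a discrete circle of $N$ sites. We prove that, for all $n,N,k$, the number of uncovered gaps is distributed as a sum of independent Bernoulli variables. The same is true of the number of boxes holding at least $k$ balls in every symmetric P\'olya--Eggenberger allocation, and of Stevens' number of gaps in the continuum. We then estimate each point probability of the number of gaps, with a relative error controlled uniformly in all the parameters. This turns Huillet's rate functions for hard rods, covering and parking into asymptotic equivalents. Finally, we locate the Bernoulli parameters in the thermodynamical limit and find a transition at density $2/(k+1)$. Below this density, covering is exponentially less likely than leaving a single gap.\newline

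\textbf{Running title:} Bernoulli Sums and Integer Partitioning\newline

\textbf{Keywords:} Discrete spacings, covering of the circle, Bose-Einstein, P\'olya urn, real zeros, sharp large deviations, Yang--Lee edge.
\end{abstract}
\maketitle

\section{Introduction}

The law of the number of gaps left by equal random arcs on a circle goes back to Stevens \cite{St}. In the discrete version, studied by Holst \cite{Ho} and Huillet \cite{Hu}, arcs of length $k$ start from $n$ sites sampled among $N$, and the spacings follow Bose-Einstein statistics. The law is again an explicit alternating sum, with Poisson and normal limits in suitable regimes. For fixed $k$ and $n/N\rightarrow\rho$, Huillet computed the exponential rates $F_{hr}$, $F_c$ and $F_\pi$ of hard-rod, covering and parking configurations. These rates and limit laws are our starting point; the random graph of his last section is not considered here.

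General tools give further asymptotic information. Normal approximation with remainder and Edgeworth expansions for urn statistics are developed in \cite{MJM} and \cite{Mi}, the latter with an application to circle coverage. A large deviation principle for conditioned sums is proved in \cite{GKP}. Covering configurations are counted by extended binomial coefficients. For fixed $k$, their central expansions are in \cite{Ne} and \cite{BM}, a Poisson boundary regime is in \cite{BM}, and the saddle point estimates for large powers of \cite[Ch.~VIII]{FS} apply at fixed density.

Our main result, Theorem 1, is exact rather than asymptotic: the generating polynomial of the number of gaps has only real zeros. We prove this for the number of boxes with at least $k$ balls in a family of allocations which includes Bose-Einstein, Maxwell-Boltzmann and sampling without replacement. The threshold $k=1$ is classical: see Vatutin and Mikhailov \cite{VM}, the method of Harper \cite{Ha} and the survey \cite{Pi}. For higher thresholds, Kahn and Neiman \cite{KN} proved conditional negative association when balls are thrown independently, even into unequal boxes. To our knowledge, the reality of the zeros for general $k$ is new in each of these models, and also for Stevens' law. Our proof counts sign changes as the number of balls varies. Its tools, the rules of Rolle, Descartes and Sturm, are classical (see \cite{Ka}).

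Theorem 2 estimates the probability of any given number of gaps. The tilting behind it is standard. What it adds is an error term with an absolute constant, so that $k$ may grow at any speed and the density may approach the ends of its range. Theorem 3 describes the zeros in the thermodynamical limit. Huillet noticed that the covering pressure vanishes at an interior density. We show that this density is a transition point, and we determine the extreme zeros above it, below it and in the critical window. For the classical occupancy count, the limiting distribution of the zeros was studied in \cite{KMP}.

\section{Discrete spacings and balls in boxes}

Let $2\leq n<N$. Read clockwise from a randomly chosen sampled site, the spacings $N_{1,n},\dots,N_{n,n}$ are uniformly distributed over the $\binom{N-1}{n-1}$ compositions of $N$ into $n$ positive parts. The number of gaps is
\[
P_n(k)=\#\{m:N_{m,n}>k\}.
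\]
Covering is the event $P_n(k)=0$, and hard rods is the event $P_n(k)=n$. Parking means that all spacings lie in $(k,2k]$.

Put $Z(t)=1+t+\dots+t^{k-1}$ and $M=N-n-jk$. Subtracting $k+1$ from each long spacing and $1$ from each short one gives
\begin{equation}
\mathbf{P}(P_n(k)=j)=\frac{\binom{n}{j}C_j}{\binom{N-1}{n-1}},\qquad C_j=[t^{M}]\,\frac{Z(t)^{n-j}}{(1-t)^{j}}. \label{law}
\end{equation}

\textbf{The P\'olya--Eggenberger family.} Let either $\gamma\geq0$ and $L=\infty$, or $\gamma=-1/L$ with $L$ a positive integer. Set
\[
a_r^{(n)}=\frac{1}{r!}\prod_{i=0}^{r-1}(n+i\gamma),\qquad a_r=a_r^{(1)}.
\]
Then $\sum_r a_r^{(n)}x^r=(1-\gamma x)^{-n/\gamma}$, to be read as $e^{nx}$ when $\gamma=0$. For $0\leq r\leq nL$, allocate $r$ balls to $n$ boxes so that the contents $(b_1,\dots,b_n)$ have probability $a_{b_1}\cdots a_{b_n}/a_r^{(n)}$.

The value $\gamma=0$ is the multinomial (Maxwell-Boltzmann) scheme, and $\gamma=1$ is Bose-Einstein. The value $\gamma=-1/L$ is sampling without replacement from $n$ classes of size $L$. For $1\leq k\leq L$, define
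\[
W_{n,r}=\#\{m:b_m\geq k\},\qquad \Phi_{n,r}(z)=\mathbf{E}\,z^{W_{n,r}}.
\]
Taking $b_m=N_{m,n}-1$ shows that $P_n(k)$ is $W_{n,N-n}$ with $\gamma=1$.

\section{$N$-circle covering: the number of gaps as a Bernoulli sum}

\textbf{Theorem 1.} \emph{For all $\gamma$, $k$, $n\geq1$ and $r$ as above, the following hold.}

$(i)$ \emph{The zeros of $\Phi_{n,r}$ are real and nonpositive, and the negative ones are simple. Hence there are $1\geq q_1(r)\geq\dots\geq q_n(r)\geq0$ such that}
\begin{equation}
\Phi_{n,r}(z)=\prod_{i=1}^n\bigl(1-q_i(r)+q_i(r)z\bigr). \label{prod}
\end{equation}
\emph{Thus $W_{n,r}$, and in particular $P_n(k)$, is distributed as a sum of independent Bernoulli variables.}

$(ii)$ \emph{The parameters interlace when a ball is added. For $r<nL$, and with $q_{n+1}=0$,}
\[
q_i(r+1)\geq q_i(r)\geq q_{i+1}(r+1).
\]

\textbf{Proof.} \emph{Step 1: a difference equation.} Let
\[
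g(x)=\sum_{i<k}a_ix^i+z\sum_{i\geq k}a_ix^i,\qquad\text{so that}\qquad [x^r]\,g(x)^n=a_r^{(n)}\Phi_{n,r}(z).
\]
Since $(i+1)a_{i+1}=(1+i\gamma)a_i$, all terms but one cancel in $(1-\gamma x)g'-g$, leaving $(z-1)ka_kx^{k-1}$. Therefore
\[
(1-\gamma x)(g^n)'-ng^n=n(z-1)ka_kx^{k-1}g^{n-1}.
\]
Extract the coefficient of $x^r$ and use $(r+1)a^{(n)}_{r+1}=(n+r\gamma)a_r^{(n)}$. For $n\geq2$ and $k-1\leq r\leq k-1+(n-1)L$, this gives
\begin{equation}
\Phi_{n,r+1}(z)-\Phi_{n,r}(z)=c_{n,r}\,(z-1)\,\Phi_{n-1,r-k+1}(z), \label{rec}
\end{equation}
where
\[
c_{n,r}=\frac{nka_k\,a^{(n-1)}_{r-k+1}}{(r+1)\,a^{(n)}_{r+1}}>0.
\]
Moreover $\Phi_{n,r}=1$ for $r\leq k-1$. If $L<\infty$, then $\Phi_{n,r}=z^n$ for $r\geq k+(n-1)L$.

\emph{Step 2: at most $n$ alternations.} Fix $z<0$ and consider the whole sequence $\phi_r=\Phi_{n,r}(z)$, $0\leq r\leq nL$. An \emph{alternation of length $s$} consists of indices $r_0<\dots<r_s$ and a sign $\epsilon$ such that $\epsilon(-1)^i\phi_{r_i}\geq0$ for all $i$. Zero values are allowed. We show by induction on $n$ that $s\leq n$.

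For $n=1$ the sequence is $1,\dots,1,z,z,\dots$, and the claim is clear. Let $n\geq2$. The sequence is constant and nonzero on $r\leq k-1$. So at most one $r_i$ lies there, and we may move it to $k-1$. If $L<\infty$, we may likewise assume $r_s\leq k+(n-1)L$.

For $1\leq i\leq s$ we have $\epsilon(-1)^i(\phi_{r_i}-\phi_{r_{i-1}})\geq0$. Hence some $l_i$ with $r_{i-1}\leq l_i<r_i$ satisfies $\epsilon(-1)^i(\phi_{l_i+1}-\phi_{l_i})\geq0$. By (\ref{rec}), the indices $l_i-k+1$ form an alternation of length $s-1$ for $n-1$ boxes. Thus $s-1\leq n-1$.

\emph{Step 3: at least $n$ sign changes.} We have $g(0)=1$. The ratio $\sum_{i\geq k}a_ix^i/\sum_{i<k}a_ix^i$ tends to infinity as $x$ increases to the radius of convergence, finite or not. As $z<0$, the function $g$ has a zero $x_0>0$ inside its disc of convergence.

This is a zero of $g^n$ of order at least $n$. Applying $Q(x\,d/dx)$ to $g^n$ gives
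\[
\sum_r a_r^{(n)}x_0^r\,\phi_r\,Q(r)=0\qquad\text{for every polynomial $Q$ of degree less than }n.
\]
Suppose that $(\phi_r)$, with its zeros deleted, had fewer than $n$ sign changes. Placing one half-integer root at each sign change would produce such a $Q$ with $\phi_rQ(r)\geq0$ for all $r$ and $\phi_0Q(0)>0$. This is impossible.

So $(\phi_r)$ has exactly $n$ sign changes, and no choice of signs for its zero terms can create more. Its first term is nonzero, and so is its last term if there is one. Two consecutive zeros, or a zero between terms of equal sign, would allow additional changes. We have proved that, for $z<0$,
\begin{equation}
\Phi_{n,r}(z)=0\quad\Longrightarrow\quad 0<r<nL\ \text{ and }\ \Phi_{n,r-1}(z)\,\Phi_{n,r+1}(z)<0. \label{sturm}
\end{equation}

\emph{Step 4: counting the zeros.} Let $S_r(z)$ be the number of sign changes in $\Phi_{n,0}(z),\dots,\Phi_{n,r}(z)$. By (\ref{sturm}), $S_r$ is locally constant on $(-\infty,0)$ away from the zeros of $\Phi_{n,r}$. At such a zero, $\Phi_{n,r-1}$ does not vanish, so $S_r$ changes by at most one across it.

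The largest possible value of $W_{n,r}$ is $d_r=\min(n,\lfloor r/k\rfloor)$. The smallest, $\ell_r$, is $0$ for $r\leq n(k-1)$. For larger $r$, it is $1$ if $L=\infty$ and $\lceil (r-n(k-1))/(L-k+1)\rceil$ otherwise. Both sequences start at $0$ and increase by steps of $0$ or $1$.

The sign of $\Phi_{n,r}(z)$ is $(-1)^{d_r}$ near $-\infty$ and $(-1)^{\ell_r}$ near $0^-$. Hence $S_r(-\infty)=d_r$ and $S_r(0^-)=\ell_r$, and $\Phi_{n,r}$ has at least $d_r-\ell_r$ distinct negative zeros. It has degree $d_r$ and vanishes to order $\ell_r$ at $0$, so there are no other zeros. This proves $(i)$: a zero $\zeta$ gives the parameter $q=1/(1-\zeta)$, and the remaining $n-d_r$ parameters are $0$.

It also follows that $S_r$ drops by exactly one at each negative zero. Thus, away from these zeros,
\[
S_r(z)=\#\{i:q_i(r)>1/(1-z)\}.
\]
Since $S_{r+1}-S_r\in\{0,1\}$, we obtain $(ii)$. $\diamond$\newline

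\textbf{Consequences at finite size.} For the circle, write $q_i=q_i(N-n)$. The first two factorial moments of $P_n(k)$ give
\[
\lambda:=\sum_iq_i=n\frac{\binom{N-k-1}{n-1}}{\binom{N-1}{n-1}},\qquad
\lambda_2:=\sum_iq_i^2=\lambda^2-n(n-1)\frac{\binom{N-2k-1}{n-1}}{\binom{N-1}{n-1}}.
\]
Here a binomial coefficient with negative upper entry is zero. The variance is $\sigma^2=\lambda-\lambda_2$. The following hold for all $n,N,k$.

$a.$ By Newton's inequalities, $\mathbf{P}(P_n(k)=j)/\binom nj$ is log-concave in $j$. The indicators $1(N_{m,n}>k)$ are exchangeable, so by the Grace--Walsh--Szeg\H{o} theorem they are strongly Rayleigh \cite{BBL}.

$b.$ If $\sigma>0$, the Kolmogorov distance from $(P_n(k)-\lambda)/\sigma$ to the standard normal law is at most $0.56/\sigma$. This is the Berry--Esseen inequality with the constant of \cite{Sh}.

$c.$ If $\lambda>0$, the total variation distance to the Poisson$(\lambda)$ law lies between $\frac1{32}\min(1,\lambda^{-1})\lambda_2$ and $\min(1,\lambda^{-1})\lambda_2$, by \cite{BH}. Such bounds can also be reached through negative dependence \cite{BHJ}.

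$d.$ The covering probability is $\prod_i(1-q_i)$. Expanding the logarithm and using $q_1\leq\sqrt{\lambda_2}$, we get
\[
-\lambda-\frac{\lambda_2}{2(1-\sqrt{\lambda_2})}\leq\log\mathbf{P}(P_n(k)=0)\leq-\lambda-\frac{\lambda_2}{2},
\]
where the lower bound requires $\lambda_2<1$. So the covering probability is equivalent to $e^{-\lambda}$ if and only if $\lambda_2\rightarrow0$, whether or not $\lambda$ stays bounded.

The same statements apply to $W_{n,r}$, with its own moments.\newline

\textbf{The continuum and other limits.} By Hurwitz's theorem, the Bernoulli decomposition survives weak limits of uniformly bounded counts. It therefore holds for the following variables.

$a.$ The number of components of a symmetric Dirichlet$(\theta)$ vector exceeding $s>0$. Take $\gamma=1/\theta$, $r\rightarrow\infty$ and $k/r\rightarrow s$. For $\theta=1$ this is Stevens' number of gaps.

$b.$ The number of cycles of length at least $k$ in an Ewens$(\theta)$ permutation of $r$ letters. Take $\gamma=n/\theta$ and $n\rightarrow\infty$.

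$c.$ The number of observations exceeding the sample mean by more than $s$ in a standard normal sample of size $n\geq2$. Take $\gamma=0$, $k=\lceil r/n+s\sqrt{r/n}\,\rceil$ and $r\rightarrow\infty$.\newline

\textbf{Remark:} Theorem 1 does not extend to unequal boxes. Throw three balls independently into six boxes with probabilities $1-5\epsilon,\epsilon,\dots,\epsilon$, and let $k=1$. As $\epsilon\rightarrow0$, the probabilities of $1$, $2$ and $3$ occupied boxes are equivalent to $1$, $15\epsilon$ and $60\epsilon^2$. Since $15^2<4\cdot60$, two zeros are not real.

Nor does it extend to all log-concave weights. Take $a_i=1(i\leq4)$, $r=5$, $k=1$ and $z=y/n$. As $n\rightarrow\infty$, the suitably normalized polynomial tends to $y^2(y^3+20y^2+120y+240)$, whose cubic factor has discriminant $-19200$.

\section{Sharp large deviations: Hard rods, covering and parking configurations}

From now on $k\geq2$. In this section \emph{all constants, including those in $O(\cdot)$, are absolute}.

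The law proportional to $t^l$ on $\{0,\dots,k-1\}$ has mean $\mu(t)=tZ'(t)/Z(t)$ and variance $v(t)=t\mu'(t)$. For $t<1$, the geometric law on $\{0,1,\dots\}$ has mean $t/(1-t)$ and variance $v_\infty(t)=t/(1-t)^2$, and
\begin{equation}
v(t)=v_\infty(t)-k^2v_\infty(t^k). \label{var}
\end{equation}

Let $0\leq j\leq n$ and $M=N-n-jk\geq1$. If $j=0$, assume also $N<nk$. In all the excluded cases $C_j$ is $0$ or $1$. Define $t$ and $V$ by
\[
(n-j)\mu(t)+\frac{jt}{1-t}=M,\qquad V=(n-j)v(t)+jv_\infty(t).
\]
By monotonicity there is a unique solution, with $0<t<1$ if $j\geq1$. If $j=0$, the geometric terms are absent and $0<t<\infty$.\newline

\textbf{Theorem 2.} \emph{Uniformly in $n,N,k$ and $j$,}
\begin{equation}
\mathbf{P}(P_n(k)=j)=\frac{\binom nj}{\binom{N-1}{n-1}}\,\frac{Z(t)^{n-j}}{(1-t)^j\,t^{M}\sqrt{2\pi V}}\,\bigl(1+O(\varepsilon_j)\bigr), \label{sharp}
\end{equation}
\emph{where}
\[
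\varepsilon_j=\frac1j+\frac1M\quad(j\geq1),\qquad \varepsilon_0=\frac1n+\frac1{N-n}+\frac1{nk-N}.
\]

\textbf{Proof.} Let $T$ be the sum of $n-j$ truncated and $j$ untruncated geometric variables with parameter $t$, all independent. It has mean $M$ and variance $V$, and by (\ref{law}),
\[
C_j=Z(t)^{n-j}(1-t)^{-j}t^{-M}\,\mathbf{P}(T=M).
\]
If $j=0$ and $t>1$, replace each summand $X$ by $k-1-X$. This changes $t$ to $1/t$ and $M$ to $nk-N$. So we may assume $t\leq1$. In Steps 1 and 2, $X$ is any summand, $\mu$ its mean, $v$ its variance and $\chi$ its characteristic function.

\emph{Step 1: moments.} The law of $X$ is nonincreasing, hence a mixture of uniform laws on sets $\{0,\dots,l\}$. Such a uniform law has mean $l/2$ and variance $\frac13\frac l2(1+\frac l2)$. Jensen's inequality gives
\begin{equation}
v\geq\mu(1+\mu)/3. \label{vlow}
\end{equation}
Next, $\mathbf{P}(X\geq l+l')\leq\mathbf{P}(X\geq l)\mathbf{P}(X\geq l')$. Since $\binom Xm$ counts the $m$-tuples of positive integers with sum at most $X$, we get $\mathbf{E}\binom Xm\leq\mu^m$. With (\ref{vlow}), this yields
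\begin{equation}
\mathbf{E}|X-\mu|^m=O(\mu+\mu^m)=O\bigl(v(1+v)^{m/2-1}\bigr),\qquad m=3,4. \label{mom}
\end{equation}
It also yields $v\leq\mu(1+\mu)$. Finally $\mathbf{P}(X\geq l)\leq\mathbf{P}(X\geq1)^l$, and summing over $l$ gives
\begin{equation}
\max_l\mathbf{P}(X=l)=\mathbf{P}(X=0)\leq(1+\mu)^{-1}\leq(1+v)^{-1/2}. \label{conc}
\end{equation}

\emph{Step 2: the characteristic function.} We claim that
\begin{equation}
|\chi(2\eta)|^2\leq\frac1{1+4v\sin^2\eta},\qquad|\eta|\leq\pi/2. \label{cf}
\end{equation}
For the geometric law this is an equality. For the truncated law we may assume $t<1$ by continuity, and then
\[
|\chi(2\eta)|^2=\frac{1+4v_\infty(t^k)\sin^2k\eta}{1+4v_\infty(t)\sin^2\eta}.
\]
By (\ref{var}), the claim is immediate if $\sin k\eta=0$. Otherwise it is equivalent to $4v\leq R(\eta)$, where, by the partial fraction expansion of $1/\sin^2$,
\[
R(\eta):=\frac{k^2}{\sin^2k\eta}-\frac1{\sin^2\eta}=\sum_{l=1}^{k-1}\frac1{\sin^2(\eta+l\pi/k)}.
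\]
With $t=e^{-2y}$, formula (\ref{var}) reads $4v=R(iy)$. As $|\sin(x+iy)|\geq|\sin x|$, we get $4v\leq R(0)$.

The function $R$ is even and convex on $(-\pi/k,\pi/k)$, so $R\geq R(0)$ there. Reducing any other $\eta$ modulo $\pi/k$ into $[-\pi/2k,\pi/2k]$ preserves $\sin^2k\eta$ and decreases $\sin^2\eta$. Hence it decreases $R$, and (\ref{cf}) follows.

\emph{Step 3: Fourier inversion.} Let $b-1$ be the largest variance of a summand, and put $\epsilon=b/V$. By (\ref{var}), $(b-1)/V\leq1/j$ if $j\geq1$, and this ratio equals $1/n$ if $j=0$. By (\ref{vlow}), $V\geq M/3$. So $\epsilon=O(\varepsilon_j)$, and it suffices to prove
\[
\sqrt{2\pi V}\,\mathbf{P}(T=M)=1+O(\epsilon).
\]
For $\epsilon>1/2$ this follows from (\ref{conc}), which gives $\sqrt V\,\mathbf{P}(T=M)\leq\epsilon^{-1/2}$.

Let $\epsilon\leq1/2$ and $\psi(u)=\mathbf{E}\exp(iu(T-M)/\sqrt V)$. Then
\[
\sqrt{2\pi V}\,\mathbf{P}(T=M)=\frac1{\sqrt{2\pi}}\int_{|u|\leq\pi\sqrt V}\operatorname{Re}\psi(u)\,du.
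\]
For $|u|\leq c/\sqrt\epsilon$, with $c$ small and absolute, Taylor's formula and (\ref{mom}) give
\[
\log\psi(u)=-u^2/2-i\kappa u^3+O(\epsilon u^4),
\]
where $\kappa$ is real and $O(\sqrt\epsilon)$. In this range, therefore,
\[
\operatorname{Re}\psi(u)=e^{-u^2/2}+O\bigl(\epsilon(u^4+u^6)e^{-u^2/4}\bigr).
\]
For the remaining $u$, concavity gives $\log(1+vx)\geq(v/b)\log(1+bx)$ for $x\geq0$. With (\ref{cf}), this implies
\[
|\psi(u)|\leq(1+4\epsilon u^2/\pi^2)^{-1/(2\epsilon)}.
\]
The integral of this bound over $|u|>c/\sqrt\epsilon$ is $O\bigl(\epsilon^{-1/2}(1+4c^2/\pi^2)^{-1/(2\epsilon)}\bigr)$, which is $O(\epsilon)$. The Gaussian tail is $O(\epsilon)$ as well. $\diamond$\newline

In the rest of this section, $\rho=n/N$ and $t=e^{-p}$, where $p$ is the pressure of \cite{Hu}. Put
\[
h(\rho)=-\frac1\rho\bigl(\rho\log\rho+(1-\rho)\log(1-\rho)\bigr).
\]
Stirling's formula gives
\[
\binom{N-1}{n-1}=\frac{\rho\,e^{nh(\rho)}}{\sqrt{2\pi n(1-\rho)}}\Bigl(1+O\Bigl(\frac1n+\frac1{N-n}\Bigr)\Bigr).
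\]
Inserting it into (\ref{sharp}) recovers the three rate functions of \cite{Hu}, now with their prefactors.

\subsection{Hard rods}
Let $N>n(k+1)$ and $j=n$. Then $t=(1-(k+1)\rho)/(1-k\rho)$ and
\[
\mathbf{P}(\text{hard rods})=\sqrt{\frac{1-\rho}{(1-k\rho)(1-(k+1)\rho)}}\;e^{-nF_{hr}}\bigl(1+O(\varepsilon_n)\bigr),
\]
with $F_{hr}=h(\rho)+\log(1-t)+(1/\rho-k-1)\log t$. In this case $C_n$ is a binomial coefficient, so Stirling's formula alone would suffice.

\subsection{Covering configurations}
Let $n<N<nk$ and $\mu(t)=1/\rho-1$. Then
\begin{equation}
\mathbf{P}(\text{cover})=\sqrt{\frac{1-\rho}{\rho^2v(t)}}\;e^{-nF_c}\bigl(1+O(\varepsilon_0)\bigr), \label{cover}
\end{equation}
with $F_c=h(\rho)-\log Z(t)+(1/\rho-1)\log t$. This is an asymptotic equivalent as soon as $n$, $N-n$ and $nk-N$ tend to infinity, however $k$ varies. The pressure vanishes when $\mu(t)=(k-1)/2$, that is, at the density
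\[
\rho_0=\frac2{k+1}.
\]

\subsection{Parking configurations}
Let $n(k+1)<N<2nk$ and $\mu(t)=1/\rho-k-1$. Subtracting $k$ from every spacing turns parking compositions of $N$ into covering compositions of $N-nk$. Hence
\[
\mathbf{P}(\text{parking})=\sqrt{\frac{1-\rho}{\rho^2v(t)}}\;e^{-nF_\pi}\Bigl(1+O\Bigl(\frac1n+\frac1{N-n(k+1)}+\frac1{2nk-N}\Bigr)\Bigr),
\]
with $F_\pi=h(\rho)-\log Z(t)+(1/\rho-k-1)\log t$.

\section{Yang--Lee zeros in the thermodynamical limit}

Now fix $k\geq2$ and let $n/N\rightarrow\rho\in(0,1)$. Write $r=N-n$, $\beta=1/\rho-1$ and $\Phi=\Phi_{n,r}$. By Theorem 1, the zeros of $\Phi$ are the numbers $1-1/q_i$ with $q_i>0$. Covering corresponds to $z=0$, so we are mainly interested in the parameters closest to $1$.\newline

\textbf{Theorem 3.}

$(i)$ Limit law. \emph{The empirical law of $q_1,\dots,q_n$ converges to a law $\nu$ on $[0,1]$ whose moments, for $m\geq1$, are}
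\[
\int y^m\,\nu(dy)=\frac1{km}\,[w^{m-1}]\,(k+w)^m\Bigl(\frac{\beta+w}{1+\beta+w}\Bigr)^{km}.
\]

$(ii)$ High density. \emph{If $\rho>\rho_0$, then}
\[
q_1\rightarrow q_+:=\Bigl(\frac{1-\rho}{k\rho-1}\Bigr)^{k-1}\bigl((k+1)\rho-1\bigr)^{k+1}<1.
\]

$(iii)$ Low density. \emph{If $1/k<\rho<\rho_0$, put $\delta=1/\rho-1/\rho_0$ and $\Delta=F_c(\rho)-h(\rho)+\log k$. Then $\Delta>0$, and}
\[
1-q_1\sim\frac{\mathbf{P}(P_n(k)=0)}{\mathbf{P}(P_n(k)=1)}=e^{-n\Delta+o(n)}.
\]
\emph{For each fixed $i\geq1$, with $\omega_i$ the $i$-th positive zero of the Bessel function $J_1$,}
\[
n^2(1-q_{i+1})\rightarrow\frac{k\omega_i^2}{4\delta}.
\]
\emph{For each fixed $j\geq1$, the probability of exactly $j$ gaps is $e^{-n(F_c-\Delta)+o(n)}$.}

$(iv)$ Critical window. \emph{Let $\tau^2=(k^2-1)/12$ and $N=n/\rho_0+\xi\tau\sqrt n+o(\sqrt n)$, with $\xi$ real. For $G$ standard normal, and with $x_+^0=1(x>0)$, set}
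\[
\Psi_\xi(y)=\frac{e^{-\xi^2/2}}{\sqrt{2\pi}}+\sum_{j\geq1}\frac{\mathbf{E}(\xi-G)_+^{j-1}}{j!\,(j-1)!}\,y^j.
\]
\emph{The zeros of $\Psi_\xi$ form an infinite sequence $0>-y_1\geq-y_2\geq\cdots$, and for each fixed $i$,}
\[
n^{3/2}(1-q_i)\rightarrow ky_i/\tau.
\]

\textbf{Proof of $(i)$ and $(ii)$.} With $z=1-u$, we have
\[
\binom{N-1}{n-1}\prod_i(1-q_iu)=[x^r]\,g_u(x)^n,\qquad g_u(x)=\frac{1-ux^k}{1-x}.
\]
For $s\geq\beta$, define
\begin{align*}
Y(s)&=\frac{s-\beta}{k+s-\beta}\Bigl(1+\frac1s\Bigr)^k,\\
D(s)&=s(1+s)-(s-\beta)(k+s-\beta)=\beta(k-\beta)-(k-1-2\beta)s.
\end{align*}
The derivative $Y'$ has the sign of $D$, and $D(\beta)>0$. If $\rho\leq\rho_0$, then $D$ stays positive and we put $s_+=\infty$. If $\rho>\rho_0$, then $D$ changes sign at
\[
s_+=\frac{\beta(k-\beta)}{k-1-2\beta}.
\]
In both cases $Y$ increases from $0$ to $u_+:=Y(s_+)$ on $[\beta,s_+)$. Let $s(u)$ be its inverse. For $\rho>\rho_0$, substitution gives $u_+=1/q_+$. Also $u_+>1$, because $Y$ decreases to $1$ after $s_+$.

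Let $0\leq u<u_+$, $s=s(u)$ and $t=s/(1+s)$. Then
\[
\alpha:=ut^k=\frac{s-\beta}{k+s-\beta}\in[0,1),
\]
so $g_u(t)>0$. Direct differentiation gives
\[
t\partial_t\log g_u(t)=\beta,\qquad(t\partial_t)^2\log g_u(t)=D(s)>0.
\]
Although $g_u$ may have negative coefficients, this saddle point dominates its circle. Indeed, $\sin^2k\eta\leq k^2\sin^2\eta$ gives
\[
\Bigl|\frac{g_u(te^{2i\eta})}{g_u(t)}\Bigr|^2=\frac{1+4\alpha(1-\alpha)^{-2}\sin^2k\eta}{1+4s(1+s)\sin^2\eta}\leq1-\frac{4D(s)\sin^2\eta}{1+4s(1+s)}.
\]
Laplace's method in Cauchy's integral therefore yields
\begin{equation}
[x^r]\,g_u(x)^n\sim\frac{g_u(t)^n\,t^{-r}}{\sqrt{2\pi nD(s)}}>0, \label{lap}
\end{equation}
uniformly on compact subsets of $[0,u_+)$. In (\ref{lap}), $s$, $t$ and $D$ are computed with $r/n$ in place of $\beta$.

Positivity in (\ref{lap}) shows that $\limsup q_1\leq1/u_+$. Moreover, on $[0,u_+)$,
\[
f_n(u):=\frac1n\sum_i\log(1-q_iu)\rightarrow f(u):=\log g_u(t)-\beta\log t-h(\rho).
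\]
Since $t$ is a stationary point,
\begin{equation}
-uf'(u)=\frac{\alpha}{1-\alpha}=\frac{s(u)-\beta}{k}. \label{fprime}
\end{equation}
The $f_n$ are analytic and locally uniformly bounded in $|u|<1$. By Vitali's theorem, their Taylor coefficients converge. The coefficient of $u^m$ in $-uf_n'(u)$ is $n^{-1}\sum_iq_i^m$, and $w=s(u)-\beta$ solves
\[
w=u\,(k+w)\Bigl(\frac{\beta+w}{1+\beta+w}\Bigr)^k.
\]
Lagrange inversion in (\ref{fprime}) gives the stated moments, and $(i)$ follows.

Let $\rho>\rho_0$, and suppose that $q_1\leq1/u_1$ along a subsequence, with $u_1>u_+$. Vitali's theorem then extends $f$ analytically to $|u|<u_1$. By (\ref{fprime}), $s'(u)$ stays bounded as $u\uparrow u_+$. This contradicts $Y'(s_+)=0$, and proves $(ii)$. $\diamond$\newline

\textbf{Proof of $(iii)$ and $(iv)$.} Let $U_m$ be the sum of the first $m$ terms of a sequence of independent uniform variables on $\{0,\dots,k-1\}$. By (\ref{law}), $C_0=k^n\mathbf{P}(U_n=r)$. For $1\leq j\leq n$,
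\begin{equation}
\frac{C_j}{k^{n-j}}=\mathbf{E}\Bigl[\binom{M-U_{n-j}+j-1}{j-1};\,U_{n-j}\leq M\Bigr]\leq\frac{\mathbf{E}(r-U_n)_+^{j-1}}{(j-1)!}. \label{cj}
\end{equation}
The inequality uses $U_n-U_{n-j}\leq j(k-1)$.

In case $(iii)$, $(M-U_{n-j})/n\rightarrow\delta>0$ in probability for fixed $j$. By bounded convergence,
\[
C_j\sim k^{n-j}(\delta n)^{j-1}/(j-1)!\qquad(j\geq1).
\]
So the probability of $j$ gaps has rate $h(\rho)-\log k=F_c-\Delta$. The function $\log Z(t)-\beta\log t$ equals $\log k$ at $t=1$. Its unique minimum is $h(\rho)-F_c$, attained where $\mu(t)=\beta$, hence at some $t>1$. Thus $\Delta>0$, and (\ref{cover}) gives $C_0=k^ne^{-n\Delta+o(n)}$.

Now write
\[
\frac{\delta n}{k^n}\binom{N-1}{n-1}\Phi\Bigl(\frac{ky}{\delta n^2}\Bigr)=\eta_n+y\Lambda_n(y),\qquad\eta_n=\frac{\delta nC_0}{k^n}\rightarrow0.
\]
The coefficient of $y^{j-1}$ in $\Lambda_n$ tends to $1/(j!(j-1)!)$. By (\ref{cj}), it is at most $(r/(\delta n))^{j-1}/(j!(j-1)!)$. Hence, locally uniformly,
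\[
\Lambda_n(y)\rightarrow\sum_{j\geq1}\frac{y^{j-1}}{j!\,(j-1)!}=\frac{J_1(2\sqrt{-y})}{\sqrt{-y}}.
\]
By Hurwitz's theorem, exactly one zero of $\eta_n+y\Lambda_n(y)$ tends to $0$, and the following ones tend to $-\omega_i^2/4$. The first zero satisfies $y=-\eta_n/\Lambda_n(y)\sim-\eta_n$. Since $1-q\sim-\zeta$ for a zero $\zeta\rightarrow0$ of $\Phi$, this gives
\[
1-q_1\sim\frac{C_0}{nk^{n-1}}\sim\frac{C_0}{nC_1},
\]
together with the stated limits of $n^2(1-q_{i+1})$. This proves $(iii)$.

In case $(iv)$, $(M-U_{n-j})/(\tau\sqrt n)$ converges in law to $\xi-G$ for fixed $j$. By Hoeffding's lemma, $\mathbf{E}\exp((r-U_n)/(\tau\sqrt n))$ is bounded by some constant $K$. This gives uniform integrability in (\ref{cj}), and also
\[
C_j\leq Kk^{n-j}(\tau\sqrt n)^{j-1}\qquad(j\geq1).
\]
The local limit theorem gives $C_0\sim k^ne^{-\xi^2/2}/(\tau\sqrt{2\pi n})$. By dominated convergence, locally uniformly in $y$,
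\[
\frac{\tau\sqrt n}{k^n}\binom{N-1}{n-1}\Phi\Bigl(\frac{ky}{\tau n^{3/2}}\Bigr)\rightarrow\Psi_\xi(y).
\]
The growth of Gaussian moments shows that $\Psi_\xi$ is entire of order at most $2/3$. It is not a polynomial, so it has infinitely many zeros. By Theorem 1 and Hurwitz's theorem, they are negative and are the limits of the rescaled zeros of $\Phi$. This proves $(iv)$. $\diamond$\newline

\textbf{Remark:} Taking $m=1,2$ in $(i)$ gives $\lambda/n\rightarrow(1-\rho)^k$ and
\[
\sigma^2/n\rightarrow(1-\rho)^k-(1-\rho)^{2k}-k^2\rho^2(1-\rho)^{2k-1}.
\]
These values should replace $\rho^k$ and $\rho^k(1-\rho^k)$ in statement $(iii)a$ of \cite[Section 3]{Hu}.\newline

The transition can be read from the ratio
\[
\frac{\mathbf{P}(P_n(k)=1)}{\mathbf{P}(P_n(k)=0)}=\sum_i\frac{q_i}{1-q_i}.
\]
It has order $n$ above $\rho_0$ and order $n^{3/2}$ in the critical window. For $1/k<\rho<\rho_0$, it equals $e^{n\Delta+o(n)}$. In this last range, (\ref{cj}) shows that a single gap, when there is exactly one, has length about $\delta n$. It absorbs the length that the short spacings would otherwise have to share. This is the condensation mechanism familiar from balls-in-boxes models \cite{Ja}. The extra cost $\Delta$ of closing that last gap is carried by one Bernoulli parameter, exponentially close to $1$.

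\end{document}
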